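# Sharp correlation bounds for distant parts of factor of i.i.d. processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhausz, Gerencsér, Harangi and Vizer proved that functions of a factor of i.i.d. process on two subtrees of the $d$-regular tree at distance $k$ have correlation at most $k(d-1)^{1-k/2}$. We find the exact optimal bound for every pair of subtrees. We then find the asymptotically optimal bound when the distributions of the two functions are prescribed. For events it is smaller by the factor $2/\pi$. For three or more subtrees, we show that the optimal order of bounded centred correlations is $(d-1)^{-k/2}$, with no factor $k$.

## 1. Introduction

Let $T_d$ be the $d$-regular tree, $d\ge3$, and put $q=d-1$. A *factor of i.i.d.* is a process $X=(X_v)$, with any state space, that is a measurable $\mathrm{Aut}(T_d)$-equivariant function of i.i.d. vertex labels. An *observable* of a nonempty, possibly infinite, vertex set $V$ is a real measurable function of $(X_v)_{v\in V}$. Suprema over observables also range over $X$. We write $\bar V$ for the convex hull of $V$. Constants $C$, and constants in $O(\cdot)$, depend only on $d$ unless stated otherwise.

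### Known results

Let $h_1,h_2$ be square-integrable observables of $V_1,V_2$, and let $k=\operatorname{dist}(\bar V_1,\bar V_2)\ge1$. The main theorem of Backhausz, Gerencsér, Harangi and Vizer [1] is
$$|\operatorname{corr}(h_1,h_2)|\le k(d-1)\,q^{-k/2}.\tag{1}$$
To my knowledge this is the best published bound for general sets.

For two single vertices, Backhausz, Szegedy and Virág [3] proved the sharp bound $(k+1-2k/d)q^{-k/2}$. Gerencsér and Harangi [5] applied it to finite-valued processes to bound mutual information.

The proof of (1) estimates powers of the non-backtracking operator. On finite regular graphs, Lubetzky and Peres [6] decomposed this operator into blocks of size at most two. Their decomposition can be used to improve that estimate. However, the norm of this operator sees neither the shape of the sets nor the distribution of the observables.

### New results

Let $v_1\in\bar V_1$ and $v_2\in\bar V_2$ be the closest pair of vertices. Let $r_i\in\{0,\dots,q\}$ be the degree of $v_i$ in $\bar V_i$. Define
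$$\kappa=\frac{k(d-2)}d,\qquad t_i=\sqrt{\frac{r_i}{d-r_i}},\qquad
\rho=q^{-k/2}\left\|\begin{pmatrix}\kappa+1&\kappa t_2\\ \kappa t_1&(\kappa-1)t_1t_2\end{pmatrix}\right\|,\tag{2}$$
where $\|\cdot\|$ is the largest singular value.

**Theorem 1 (exact bound).** For all $V_1,V_2$ with $k\ge1$, the supremum of $|\operatorname{corr}(h_1,h_2)|$ over square-integrable observables is exactly $\rho$.

The case $r_1=r_2=0$ is the bound of [3]. In general,
$$\rho=\Big(\frac{(d-2)k}{\sqrt{(d-r_1)(d-r_2)}}+O(1)\Big)q^{-k/2}.$$
The largest value occurs at $r_1=r_2=q$. So the optimal form of (1) has right-hand side
$$\rho_k^*=\frac{(k-1)(d-2)+\sqrt{(k-1)^2(d-2)^2+4q}}{2}\;q^{-k/2},\tag{3}$$
which is strictly smaller than (1) for all $d$ and $k$.

Our main result shows that even $\rho$ can be improved for every fixed non-Gaussian distribution. Let $\Phi$ be the standard normal distribution function. For a random variable $h$ with quantile function $F_h^{-1}$, put
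$$\gamma(h)=\int_0^1F_h^{-1}(u)\,\Phi^{-1}(u)\,du,\qquad \|h\|_*=\int_0^\infty\sqrt{\mathbb P(|h-\mathbb Eh|>t)}\,dt .$$
Then $0\le\gamma(h)\le\operatorname{sd}(h)\le\|h\|_*$. Equality $\gamma(h)=\operatorname{sd}(h)$ holds only if $h$ is Gaussian or constant. The quantity $\|h\|_*$ is finite if $h\in L^p$ for some $p>2$.

**Theorem 2 (prescribed distributions).**

(a) For observables with $\|h_1\|_*,\|h_2\|_*<\infty$,
$$|\operatorname{cov}(h_1,h_2)|\le\rho\,\Big(\gamma(h_1)\gamma(h_2)+\frac{C}{\sqrt k}\,\|h_1\|_*\|h_2\|_*\Big).$$

(b) Fix distributions $\mu_1,\mu_2$ of finite variance. As $k\to\infty$, uniformly in $V_1,V_2$,
$$\sup_{h_1\sim\mu_1,\ h_2\sim\mu_2}|\operatorname{cov}(h_1,h_2)|=\big(\gamma(\mu_1)\gamma(\mu_2)+o(1)\big)\rho .$$

**Corollary 3 (events).** With suprema over events $A_i$ determined by $(X_v)_{v\in V_i}$,
$$\sup|\operatorname{corr}(1_{A_1},1_{A_2})|=\Big(\frac2\pi+O(k^{-1/2})\Big)\rho,$$
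$$\sup|\mathbb P(A_1\cap A_2)-\mathbb P(A_1)\mathbb P(A_2)|=\Big(\frac1{2\pi}+O(k^{-1/2})\Big)\rho .$$

These results go beyond [3] already for single vertices. For two-valued processes, the bound of [3] improves asymptotically by the factor $2/\pi$, and by no more.

Finally we treat several sets. Separating one set from the rest and applying (1) gives only order $kq^{-k/4}$ for three vertices at mutual distance $k$.

**Theorem 4 (three or more parts).** Let $n\ge3$, and let $\bar V_1,\dots,\bar V_n$ have pairwise distances at least $k\ge1$. Let $h_i$ be an observable of $V_i$ with $\mathbb Eh_i=0$ and $|h_i|\le1$. Then
$$|\mathbb E\,h_1\cdots h_n|\le C\,q^{-k/2},$$
with $C$ independent of $n$. For each fixed $n\ge3$ this order is attained as $k\to\infty$, already by single vertices of $\pm1$-valued processes.

### Methods and credit

The reduction to directed edges by averaging over automorphisms comes from [1], as does the use of exponential weights to bound an operator norm. The extremal examples are functions of Gaussian linear factors, as in [4].

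The main new ingredient is Proposition 9, a quantitative Gaussian approximation for non-backtracking averages of an arbitrary factor of i.i.d. It was suggested by the theorem of Backhausz and Szegedy [2] that eigenvector processes which are limits of factors of i.i.d. are Gaussian. Their theorem is proved by entropy methods and gives no rate, and we do not use it. We instead write the averages as martingales and show that their quadratic variation is nearly deterministic.

## 2. Edge processes

We take the labels to be independent standard Brownian motions $(B^z_t)_{0\le t\le1}$, one for each vertex $z$. Wiener space is isomorphic to $[0,1]$ as a probability space, so the class of factors is unchanged.

Automorphisms act on random variables by permuting the labels, so that $g\cdot X_v=X_{gv}$. A random variable is *carried by* a set $S$ if it is invariant under all automorphisms fixing $S$ pointwise. An observable of $V$ is carried by every set containing $V$.

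An *edge process* is a family $Y=(Y_e)$ of integrable random variables, indexed by directed edges, with $g\cdot Y_e=Y_{ge}$. Every integrable variable invariant under the stabilizer $K_e$ of $e$ equals $Y_e$ for a unique edge process. Write $\|Y\|_p=\|Y_e\|_p$ and $\langle Y,Y'\rangle=\mathbb EY_eY'_e$. Let $\mathcal H$ be the Hilbert space of centred square-integrable edge processes, and $L^2_0$ that of centred square-integrable random variables.

Define
$$(JY)_{uv}=Y_{vu},\qquad (PY)_{uv}=\frac1d\sum_{w\sim u}Y_{uw},\qquad N=\frac1qJ(dP-I).$$
Then $J$ is a self-adjoint involution and $P$ is an orthogonal projection. Since $N^*=JNJ$, each $N^mJ$ is self-adjoint.

Write $e\to_me'$ if $e'$ is reached from $e$ by $m$ non-backtracking steps. Then $(N^mY)_e$ is the average of $Y_{e'}$ over the $q^m$ edges with $e\to_me'$.

### Reduction to edges

Deleting $e=(u,v)$ leaves two half-trees, the *back* $e^-\ni u$ and the *front* $e^+\ni v$. We have $K_e=K_e^-\times K_e^+$, where $K_e^\pm$ moves only vertices of $e^\pm$. These groups are compact. Let $E_e$ denote averaging over $K_e$ with respect to Haar measure.

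**Lemma 5.** Let $x_0,\dots,x_l$ be a path with $l\ge1$, and put $e=(x_0,x_1)$ and $f=(x_l,x_{l-1})$. Let $h\in L^2$ be carried by $f^-$, and define an edge process by $Y_f=E_fh$. Then the average of $h$ over $K_e^+$ is $(N^{l-1}JY)_e$.

*Proof.* Both $K_e^-$ and $K_f^+$ fix $h$. So the average in question is $E_eh$, and $Y_f$ is the average of $h$ over $K_f^-\subset K_e$. Hence
$$E_eh=E_eY_f=E_e(JY)_{x_{l-1}x_l}.$$
Finally, $K_e$ is transitive on the edges $e'$ with $e\to_{l-1}e'$. ∎

In the setting of Theorem 1, let $O_i$ be the set of the $a_i=d-r_i$ edges that start at $v_i$ and leave $\bar V_i$. Let $e_i\in O_i$ be the one pointing towards the other set. Define contractions $\Lambda_i:\mathcal H\to L_0^2$ and an operator $\Theta$ on $L^2_0$ by
$$\Lambda_iY=\frac1{a_i}\sum_{e\in O_i}Y_e,\qquad \Theta=\Lambda_1N^{k-1}J\Lambda_2^* .$$

Let $h_i\in L^2_0$ be carried by $\bar V_i$. The pointwise stabilizer of $\bar V_i$ is transitive on $O_i$, so $\mathbb E[h_i\Lambda_iY]=\mathbb E[h_iY_{e_i}]$ for all $Y\in\mathcal H$. Thus $(\Lambda_i^*h_i)_{e_i}=E_{e_i}h_i$. Since $K_{e_1}^+$ fixes $h_1$, Lemma 5 gives
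$$\mathbb E h_1h_2=\langle\Lambda_1^*h_1,N^{k-1}J\Lambda_2^*h_2\rangle=\langle h_1,\Theta h_2\rangle.\tag{4}$$

For distinct edges $e,e'$ with the same tail, invariance gives $\mathbb EY_eY_{e'}=\langle Y,(dP-I)Y\rangle/q$. Therefore
$$\Lambda_i^*\Lambda_i=\frac1{a_i}I+\frac{a_i-1}{a_iq}(dP-I)=D_i^2,\qquad D_i:=P+\frac{t_i}{\sqrt q}(I-P).\tag{5}$$
By polar decomposition of $\Lambda_1$ and $\Lambda_2$,
$$\|\Theta\|=\|L\|_{\mathcal H},\qquad L:=D_1N^{k-1}JD_2.\tag{6}$$

### Martingale representation

Every $f\in L^2_0$ has a unique representation
$$f=\sum_z\int_0^1\partial_zf(t)\,dB_t^z$$
with predictable integrands satisfying $\|f\|_2^2=\sum_z\|\partial_zf\|^2$, where $\|\partial_zf\|^2=\mathbb E\int_0^1(\partial_zf)^2dt$. For finitely many Brownian motions this is Itô's representation theorem [7, Ch. V]. The countable case follows by conditioning on finitely many labels and taking $L^2$ limits. By uniqueness, the representation is equivariant.

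The continuous martingale with terminal value $f$ has total quadratic variation
$$[f]=\sum_z\int_0^1(\partial_zf)^2dt,\qquad \mathbb E[f]=\|f\|_2^2 .$$

For $Y\in\mathcal H$, the number $\|\partial_zY_e\|$ depends only on the side of $e$ containing $z$ and on the distance $j$ from $z$ to the nearer endpoint of $e$. For a given side and a given $j$, there are $q^j$ vertices $z$ for each $e$, and $dq^j$ edges $e$ for each $z$. Hence, for a fixed vertex $o$,
$$\|Y\|_2^2=\frac1d\sum_e\|\partial_oY_e\|^2 .$$
So $Y\mapsto d^{-1/2}(\partial_oY_e)_e$ embeds $\mathcal H$ isometrically in a Hilbert-valued $\ell^2$ space over the set $\vec E$ of directed edges. The embedding commutes with $P$ and $J$, which act on functions on $\vec E$ by the same formulas. Consequently
$$\|L\|_{\mathcal H}\le\|L\|_{\ell^2(\vec E)}.\tag{7}$$

## 3. Proof of Theorem 1

### Upper bound

Choose an integer height function $b$ on the vertices such that each vertex $u$ has one neighbour of height $b(u)-1$, its parent, and $q$ neighbours of height $b(u)+1$. Put $\alpha(u,v)=q^{-b(u)/2}$ if $v$ is the parent of $u$, and $\alpha(u,v)=0$ otherwise.

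The span of $\alpha$ and $J\alpha$ is invariant under $J$ and $P$. In this basis their matrices are
$$\mathsf J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \mathsf P=\frac1d\begin{pmatrix}1&\sqrt q\\ \sqrt q&q\end{pmatrix}.$$
Write $\mathsf N,\mathsf D_i,\mathsf L$ for the matrices of $N,D_i,L$. Since $\mathsf J$ and $\mathsf P$ are symmetric, the matrix of $L^*$ is $\mathsf L^{\mathsf T}$. Since $t_i\le\sqrt q$, both the kernel of $L$ and the matrix $\mathsf L$ have nonnegative entries.

Let $\lambda>\|\mathsf L\|^2$ and put $x=\sum_{j\ge0}(\mathsf L^{\mathsf T}\mathsf L/\lambda)^j(1,1)^{\mathsf T}$. The function $\psi=x_1\alpha+x_2J\alpha$ is strictly positive and satisfies $L^*L\psi\le\lambda\psi$. Schur's test gives $\|L^*L\|_{\ell^2(\vec E)}\le\lambda$. Hence $\|L\|_{\ell^2(\vec E)}\le\|\mathsf L\|$.

We now compute $\|\mathsf L\|$. We have
$$\mathsf N=\frac1q\begin{pmatrix}\sqrt q&q-1\\0&\sqrt q\end{pmatrix},\qquad
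\mathsf N^{k-1}\mathsf J=q^{-k/2}\begin{pmatrix}(k-1)(q-1)&\sqrt q\\ \sqrt q&0\end{pmatrix}.\tag{8}$$
Pass to the orthonormal basis $y=(1,\sqrt q)/\sqrt d$, $y'=(\sqrt q,-1)/\sqrt d$. Then $\mathsf D_i$ becomes $\operatorname{diag}(1,t_i/\sqrt q)$, and $\mathsf N^{k-1}\mathsf J$ becomes
$$q^{-k/2}\begin{pmatrix}\kappa+1&\sqrt q\,\kappa\\ \sqrt q\,\kappa&q(\kappa-1)\end{pmatrix}.$$
Thus $\|\mathsf L\|=\rho$. By (6) and (7), $\|\Theta\|\le\rho$, and (4) gives the upper bound.

The $\mathsf D_i$ are contractions and equal the identity when $r_i=q$. So the largest value of $\rho$ is the norm of the second matrix in (8), which is (3).

### Lower bound

Let $W_v=c_n\sum_{z:\operatorname{dist}(v,z)\le n}q^{-\operatorname{dist}(v,z)/2}B_1^z$, with $c_n>0$ chosen so that $\operatorname{var}W_v=1$. Then $c_n\le n^{-1/2}$. In $\sum_{w\sim v}W_w-2\sqrt q\,W_v$, the coefficient of $B_1^z$ vanishes unless $\operatorname{dist}(v,z)\in\{0,n,n+1\}$. So this variable has $L^2$ norm $O(c_n)$.

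Put $Y^n_{uv}=W_u$ and $c=2\sqrt q/d<1$. As $n\to\infty$,
$$PY^n=Y^n,\qquad \|PJY^n-cY^n\|_2\to0,\qquad\langle Y^n,JY^n\rangle\to c.$$
The vector $y$ satisfies the same relations exactly: $\mathsf Py=y$, $\mathsf{PJ}y=cy$ and $\langle y,\mathsf Jy\rangle=c$. Define linear maps $\iota_n:\mathbb R^2\to\mathcal H$ by $y\mapsto Y^n$ and $\mathsf Jy\mapsto JY^n$. In the limit they preserve inner products and intertwine $\mathsf P,\mathsf J$ with $P,J$.

The top left and right singular vectors of $\mathsf L$ lie in the ranges of $\mathsf D_1$ and $\mathsf D_2$ respectively. So there are $u_1,u_2\in\mathbb R^2$ with $|\mathsf D_iu_i|=1$ and $\langle\mathsf D_1u_1,\mathsf L\mathsf D_2u_2\rangle=\rho$. The variables $G_i=\Lambda_i\iota_nu_i$ are jointly Gaussian, and $G_i$ is carried by $\bar V_i$. By (4) and (5),
$$\operatorname{var}G_i\to1,\qquad \mathbb EG_1G_2=\langle D_1^2\iota_nu_1,N^{k-1}JD_2^2\iota_nu_2\rangle\to\rho.\tag{9}$$

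It remains to see that $G_i$ is an observable of $V_i$. It is a linear function of the restriction to $\bar V_i$ of the factor $(W_v,\sum_{w\sim v}W_w)_v$. By [1, Example 2.3], there is a factor $X^*$ with two properties:

- every factor of the same labels is a pointwise function of $X^*$;
- the restriction of $X^*$ to any set determines its restriction to the convex hull.

So $G_i$ is a function of $(X^*_v)_{v\in V_i}$. ∎

## 4. Gaussian approximation of non-backtracking averages

Put $U=\sqrt q\,N$. Operator norms in this section are taken on $\mathcal H$.

**Lemma 6.** We have $\|N^2\|<1$. For all $m\ge0$,
$$\|U^m\|\le C(m+1),\qquad \|U^{m+2}-U^m\|\le C .$$

*Proof.* Section 3 gives $\|N^m\|\le\rho_{m+1}^*$, which implies the bound on $U^m$. The number $\rho_3^*$ is the positive root of $x^2-2(q-1)q^{-3/2}x-q^{-2}$. At $x=1$ this polynomial equals $(1-q^{-1/2})^3(1+q^{-1/2})>0$. Hence $\|N^2\|\le\rho^*_3<1$.

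For the last bound, note that $N^{-1}=(dP-qI)J$. So
$$Z:=\tfrac12(U+U^{-1})=\frac d{2\sqrt q}(JP+PJ-J).$$
This operator is self-adjoint and commutes with $J$ and $P$. Moreover $ZP=\frac d{2\sqrt q}PJP$. Section 3 with $k=1$ and $r_1=r_2=0$ gives $\|PJP\|\le2\sqrt q/d$, so $\|ZP\|\le1$.

Let $\mathcal H_1$ be the spectral subspace of $Z$ for $[-1,1]$. It reduces $J$ and $P$ and contains the range of $P$. On $\mathcal H_1^\perp$ we therefore have $U=-J/\sqrt q$, and the bound is clear.

Let $p_m$ be the Chebyshev polynomials, defined by $p_m(\cos\theta)=\cos m\theta$. Then
$$U^{m+2}-U^m=2p_{m+1}(Z)U-2p_m(Z).$$
Indeed, since $U^2=2ZU-I$, the two sides agree for $m=0,1$ and satisfy the same recurrence $x_{m+1}=2Zx_m-x_{m-1}$. On $\mathcal H_1$ the right-hand side has norm at most $2\sqrt q+2$. ∎

The next lemma turns the $L^2$ spectral gap into a weak $L^1$ estimate. It uses the classical truncation argument for Green's functions.

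**Lemma 7.** Let $Q$ be an integrable edge process, and let $\nu$ be a median of $Q_e$. For all $t>0$,
$$\mathbb P(|Q_e-\nu|\ge t)\le \frac Ct\,\|N^2Q-Q\|_1 .$$

*Proof.* Put $\varepsilon=\|N^2Q-Q\|_1$. For any real $s$, concavity gives
$$N^2(Q\wedge s)\le(N^2Q)\wedge s\le Q\wedge s+|N^2Q-Q|.$$
Since $N^2$ preserves expectations, $\|N^2(Q\wedge s)-Q\wedge s\|_1\le2\varepsilon$.

The process $\psi=Q\wedge(s+t)-Q\wedge s$ thus takes values in $[0,t]$ and satisfies $\|\psi-N^2\psi\|_1\le4\varepsilon$. Hence
$$(1-\|N^2\|)\operatorname{var}\psi_e\le\langle\psi,\psi-N^2\psi\rangle\le4t\varepsilon .$$
On the other hand, $\operatorname{var}\psi_e\ge t^2\,\mathbb P(Q_e\le s)\,\mathbb P(Q_e\ge s+t)$. Take $s=\nu$ and $s=\nu-t$, and use Lemma 6. ∎

We also need a version of the martingale central limit theorem.

**Lemma 8.** Let $f\in L^2_0$ and $\sigma\ge0$. Suppose that $\mathbb P(|[f]-\sigma^2|\ge t)\le\varepsilon/t$ for all $t>0$. Then $\sigma\le\|f\|_2+2\sqrt\varepsilon$. On an extension of the probability space there is a standard Gaussian $G$ with
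$$\mathbb P(|f-\sigma G|>x)\le C\varepsilon/x^2\qquad(x>0).$$

*Proof.* Put $S=|[f]-\sigma^2|$. Then $\mathbb E\sqrt S\le\int_0^\infty\min(1,\varepsilon/x^2)\,dx=2\sqrt\varepsilon$. Taking expectations in $\sigma\le\sqrt{[f]}+\sqrt S$ gives the first claim.

Let $M$ be the continuous martingale with $M_0=0$ and $M_1=f$, continued after time $1$ by an independent Brownian motion. Let $\tau\le1+\sigma^2$ be the first time at which $\langle M\rangle=\sigma^2$. For real $\theta$, the process $\exp(i\theta M+\theta^2\langle M\rangle/2)$ stopped at $\tau$ is a bounded martingale. So $M_\tau=\sigma G$ with $G$ standard Gaussian. If $\sigma=0$, any such $G$ will do.

The martingale $M_{t\wedge1}-M_{t\wedge\tau}$ has terminal value $f-\sigma G$ and total quadratic variation $S$. Stop it when its quadratic variation reaches $x^2$. The fourth-moment Burkholder–Davis–Gundy inequality [7, Ch. IV] gives
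$$\mathbb P(|f-\sigma G|>x)\le\mathbb P(S\ge x^2)+Cx^{-4}\,\mathbb E(S\wedge x^2)^2 .$$
Finally, $\mathbb E(S\wedge x^2)^2=\int_0^{x^2}2t\,\mathbb P(S>t)\,dt\le2\varepsilon x^2$. ∎

**Proposition 9.** Let $Y\in\mathcal H$ with $\|Y\|_2\le1$, and let $m\ge0$. Let $\xi$ be the average of $(U^mY)_e$ over a nonempty set $O$ of edges with a common tail. Then there are a number $\sigma$ and, on an extension of the probability space, a standard Gaussian $G$ such that
$$0\le\sigma\le\|\xi\|_2+C\sqrt{m+1},\qquad \mathbb P(|\xi-\sigma G|>x)\le\frac{C(m+1)}{x^2}\quad(x>0).$$

The error is of order $\sqrt m$, whereas $\|\xi\|_2$ can be of order $m$.

*Proof.* Write $(U^mY)_e=F_e+R_e$. Here $F_e$ collects the stochastic integrals against $B^z$ with $z\in e^+$, and $R_e$ those with $z\in e^-$. Both $F$ and $R$ belong to $\mathcal H$, and they are orthogonal.

*Step 1: the back part is bounded.* Let $w_j=\|\partial_zY_e\|^2$, where $z\in e^-$ is at distance $j$ from the tail of $e$. Then $\sum_jq^jw_j\le1$. Since $(U^mY)_e=q^{-m/2}\sum_{e\to_me'}Y_{e'}$, the Cauchy–Schwarz inequality gives
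$$\|R\|_2^2\le\sum_{z\in e^-}\ \sum_{e\to_me'}\|\partial_zY_{e'}\|^2=\sum_{j\ge0}q^{j+m}w_{j+m}\le1 .$$
We have $U^2F-F=(U^{m+2}-U^m)Y-(U^2-I)R$. Lemma 6 therefore yields
$$\|U^2F-F\|_2\le C,\qquad\|F\|_2\le C(m+1).\tag{10}$$

*Step 2: the quadratic variation of the front part is nearly constant.* Define the integrable edge process $Q_e=[F_e]$. The fronts of the $q^2$ edges $e'$ with $e\to_2e'$ are disjoint. So the corresponding $F_{e'}$ are integrals against disjoint families of Brownian motions, and
$$[(U^2F)_e]=q^{-2}\sum_{e\to_2e'}Q_{e'}=(N^2Q)_e .$$
For $f,g\in L^2_0$, Cauchy–Schwarz gives $\mathbb E\big|[f]-[g]\big|\le\|f-g\|_2\|f+g\|_2$. Together with (10), this shows $\|N^2Q-Q\|_1\le C(m+1)$. By Lemma 7, a median $\nu\ge0$ of $Q_e$ satisfies
$$\mathbb P(|Q_e-\nu|\ge t)\le C(m+1)/t .$$

*Step 3: conclusion.* Let $a=|O|$ and $f=a^{-1}\sum_{e\in O}F_e$. The edges of $O$ also have disjoint fronts, so $[f]=a^{-2}\sum_{e\in O}Q_e$. By a union bound, Lemma 8 applies to $f$ with $\sigma^2=\nu/a$ and $\varepsilon=C(m+1)$. Since $\|\xi-f\|_2\le\|R\|_2\le1$, the triangle and Chebyshev inequalities transfer its conclusions to $\xi$. ∎

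## 5. Proofs of Theorem 2 and Corollary 3

### Proof of Theorem 2(a)

We use two facts about a centred variable $h$ with $\|h\|_*<\infty$.

First, $|\mathbb EhG|\le\gamma(h)$ for every standard Gaussian $G$ on the same space. This is the Hardy–Littlewood rearrangement inequality, applied to $\pm G$.

Second, suppose $\mathbb P(|\Delta|>x)\le\delta^2/x^2$ for all $x>0$. For every event $A$,
$$\mathbb E|\Delta|1_A\le\int_0^\infty\min(\mathbb P(A),\delta^2/x^2)\,dx=2\delta\sqrt{\mathbb P(A)} .$$
Taking $A=\{|h|>t\}$ and integrating over $t$ gives $\mathbb E|h\Delta|\le2\delta\|h\|_*$.

Now let $f\in L^2_0$ with $\|f\|_2\le1$. Then $q^{(k-1)/2}\Theta f=\Lambda_1U^{k-1}Y$, where $Y=J\Lambda_2^*f$ has norm at most $1$. Apply Proposition 9 and the two facts, and recall that $\gamma(h)\le\|h\|_*$. By homogeneity we obtain, for all $f\in L_0^2$,
$$|\langle h,\Theta f\rangle|\le\gamma(h)\|\Theta f\|_2+\eta\,\|h\|_*\|f\|_2,\qquad\eta=C\sqrt k\,q^{-k/2}.\tag{11}$$
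The same inequality holds for $\Theta^*=\Lambda_2N^{k-1}J\Lambda_1^*$.

We may assume that $h_1,h_2$ are centred. Apply (11) for $\Theta^*$ with $h=h_2$, and take the supremum over unit vectors $f$. This gives
$$\|\Theta h_2\|_2\le\rho\,\gamma(h_2)+\eta\|h_2\|_* .$$
Next apply (11) with $h=h_1$ and $f=h_2$. By (4),
$$|\mathbb Eh_1h_2|\le\rho\,\gamma(h_1)\gamma(h_2)+2\eta\,\|h_1\|_*\|h_2\|_* .$$
Finally, (2) gives $\rho\ge(\kappa+1)q^{-k/2}\ge kq^{-k/2}/3$. So $\eta\le C\rho/\sqrt k$. ∎

### Proof of Theorem 2(b)

For the upper bound, truncate $h_1,h_2$ at $\pm T$. By Theorem 1 this changes the covariance by at most $\delta_T\rho$, where $\delta_T$ depends only on $T,\mu_1,\mu_2$ and tends to $0$ as $T\to\infty$. The values of $\gamma$ for the truncations tend to $\gamma(\mu_i)$. Apply (a) to the truncations, then let $k\to\infty$ and afterwards $T\to\infty$.

For the lower bound, normalize the Gaussian observables in (9) to have variance $1$. Their correlation $\rho'$ can be made arbitrarily close to $\rho$. The observable $h_i=F_{\mu_i}^{-1}(\Phi(G_i))$ has distribution $\mu_i$. Let $c_{ij}$ be its coefficients in the orthonormal Hermite polynomials of $G_i$. Then $c_{i1}=\gamma(\mu_i)$, and
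$$\operatorname{cov}(h_1,h_2)=\sum_{j\ge1}c_{1j}c_{2j}(\rho')^j .$$
Letting $\rho'\to\rho$, we get
$$\sup\operatorname{cov}(h_1,h_2)\ge\rho\,\gamma(\mu_1)\gamma(\mu_2)-\rho^2\operatorname{sd}(\mu_1)\operatorname{sd}(\mu_2).\tag{12}$$
Since $\rho\le\rho_k^*\to0$, the result follows. ∎

### Proof of Corollary 3

Let $\mathbb P(A)=p=\Phi(x)\in(0,1)$. Then $\gamma(1_A)=e^{-x^2/2}/\sqrt{2\pi}$. For independent standard Gaussians $G,G'$,
$$4p(1-p)=1-\mathbb P(|G|\le|x|,\ |G'|\le|x|)\ge\mathbb P(G^2+G'^2>2x^2)=e^{-x^2}.$$
So $\gamma(1_A)\le\sqrt{2/\pi}\,\operatorname{sd}(1_A)$, with equality at $p=1/2$.

For $p\le1/2$ we have $\|1_A\|_*=p+(1-2p)\sqrt p\le2\operatorname{sd}(1_A)$. The same bound holds for $p>1/2$ by taking complements. Both upper bounds now follow from Theorem 2(a) and $\operatorname{sd}(1_A)\le1/2$. Both lower bounds follow from (12), applied to events of probability $1/2$. ∎

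## 6. Proof of Theorem 4

The factor $k$ disappears when $L^2$ is replaced by $L^p$ with $p>2$.

**Lemma 10.** Let $p\in\{3,4\}$, and let $Y\in\mathcal H$ with $\|Y\|_\infty\le1$. Then $\|N^mY\|_p\le Cq^{-m/p}$ for all $m\ge0$.

*Proof.* The process $(N^{m+2}-q^{-1}N^m)Y$ has $L^\infty$ norm at most $2$. By Lemma 6 it has $L^2$ norm at most $Cq^{-m/2}$. So its $L^p$ norm is at most $Cq^{-m/p}$. The numbers $b_m=q^{m/p}\|N^mY\|_p$ therefore satisfy $b_{m+2}\le q^{2/p-1}b_m+C$. Since $q^{2/p-1}<1$ and $b_0,b_1\le q$, they are bounded. ∎

### Upper bound

Contract each $\bar V_i$ to a marked point, and take the finite subtree spanned by the $n$ marked points. Its *nodes* are the marked points and the vertices of degree at least $3$. Every leaf is marked. Call the other nodes *inner*.

The *leg* of a leaf is the path joining it to the nearest other node. That node is inner, since $n\ge3$. A leg attached to a marked node has length at least $k$. Two legs attached to the same unmarked node have total length at least $k$.

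We claim that, for some $p\in\{3,4\}$, one can select at most $p$ legs of total length at least $pk/2$.

- If there is just one inner node and it is marked, select any two legs and take $p=4$.
- If there is just one inner node and it is unmarked, select any three legs and take $p=3$.
- Otherwise, the tree formed by the inner nodes has at least two leaves. At each of two such nodes, select one leg if the node is marked and two legs if it is unmarked. The total length is at least $2k$, and we take $p=4$.

Let $\mathcal I$ be the set of indices of the selected leaves. For $i\in\mathcal I$, the leg is a path in $T_d$ of some length $l_i$ ending in $\bar V_i$. Let $e_i$ be its first edge, directed towards $\bar V_i$. The front $e_i^+$ contains $\bar V_i$. The back $e_i^-$ contains all other hulls and all other edges $e_j$.

We may therefore average successively over the groups $K_{e_i}^+$, $i\in\mathcal I$, each of which affects only the $i$th factor of the product. By Lemma 5 this replaces $h_i$ with $(N^{l_i-1}JY^i)_{e_i}$, where $Y^i\in\mathcal H$ and $\|Y^i\|_\infty\le1$. Hölder's inequality and Lemma 10 give
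$$|\mathbb Eh_1\cdots h_n|\le\prod_{i\in\mathcal I}\|N^{l_i-1}JY^i\|_p\le C\,q^{-\sum_{i\in\mathcal I}l_i/p}\le C\,q^{-k/2}.$$
At most four factors were estimated, so $C$ does not depend on $n$.

### Sharpness

Here constants may depend on $d$ and $n$. Put $l=\lceil k/2\rceil+n$. Choose $v_1,\dots,v_n$ at distance $l$ from a vertex $o$, on paths through distinct vertices of the sphere of radius $n$ about $o$. Their pairwise distances are at least $k$.

Let $\mathcal B_i$ be the ball of radius $l$ about $v_i$. These balls have a common size $b\asymp q^{k/2}$, and all contain $o$. For $i\ne j$, the set $\mathcal B_i\cap\mathcal B_j$ lies within distance $n+1$ of the midpoint of $v_i$ and $v_j$, so it has size $O(1)$.

Colour each vertex red independently with probability $1-2^{-1/b}$. Put $X_v=1$ if there is no red vertex within distance $l$ of $v$, and $X_v=-1$ otherwise. Then $\mathbb EX_v=0$, and
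$$\mathbb E\prod_{i=1}^nX_{v_i}=\sum_{S\subset\{1,\dots,n\}}(-1)^{n-|S|}\,2^{x_S},\qquad x_S=|S|-\frac1b\Big|\bigcup_{i\in S}\mathcal B_i\Big|=O(1/b).$$
Expand $2^{x_S}=1+x_S\ln2+O(b^{-2})$. By inclusion–exclusion, the sum equals
$$(-1)^n\,\frac{\ln2}{b}\,\Big|\bigcap_{i=1}^n\mathcal B_i\Big|+O(b^{-2}).$$
The intersection contains $o$. So the absolute value is at least $c\,q^{-k/2}$ for some $c=c(d,n)>0$ and all large $k$. ∎
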